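\documentclass{amsart}

\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{slogan}[thm]{Slogan}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{notn}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bD}{\overline{\mathcal{D}}}
\newcommand{\bX}{\overline{\mathcal{X}}}
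\newcommand{\sM}{\mathscr{M}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ab}{\mathrm{Ab}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Grp}{Grp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Transfinite Goerss--Hopkins obstruction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Goerss--Hopkins tower is known to compute the moduli space of structured ring spectra with prescribed homology only under completeness hypotheses. We continue the tower through the ordinals and prove that it then always converges. This holds for algebras over any operad, and for homology with respect to any object, in any rigidly-compactly generated symmetric monoidal stable $\infty$-category. The continuation is necessary: we give an algebra in comodules that has no realization although all of its Goerss--Hopkins obstruction groups vanish.
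\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

\subsection{Summary}

An $\EE_\infty$ ring spectrum involves infinitely many coherent choices, whereas its homology is a single commutative algebra in an abelian category. \bit{Goerss--Hopkins obstruction theory} \cite{GH04,GH}, which builds on work of Blanc--Dwyer--Goerss \cite{BDG}, passes from the algebra back to the spectrum. Given a homology theory $E_\star$ and an algebra $A$ in comodules, it approximates the moduli space $\sM_A$ of $E$-local realizations of $A$ by a tower
\[ \cdots \to \sM_2(A) \to \sM_1(A) \to \sM_0(A) \]
whose layers are Andr\'e--Quillen cohomology spaces. Mazel-Gee \cite{MG} carried this construction over to symmetric monoidal stable $\infty$-categories with compact unit and invertible generators, for $E$ satisfying Adams's condition.

Both \cite{GH} and \cite[\S 8]{MG} assert that $\sM_A \simeq \lim_n \sM_n(A)$. This is the step that turns the vanishing of obstructions into the existence of an object. Pstr\k{a}gowski--VanKoughnett \cite[Remark 6.11]{PV} pointed out a gap in the original argument for it. We show that the assertion is false in the generality of \cite{MG}, and we prove a replacement that requires no completeness or finiteness hypothesis on $E$ or $A$.

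\begin{slogan}\label{slogan}
Once it is continued through the ordinals, the Goerss--Hopkins tower always converges.
\end{slogan}

\noindent The precise statement is Theorem \ref{thm:main}. It also weakens the other hypotheses of \cite{MG}. The generators need only be dualizable, which admits genuine equivariant spectra. The object $E$ is arbitrary: it need not be flat, satisfy Adams's condition, or have a multiplication.

\begin{rem}
We note three limitations. The coefficient modules in the new layers depend on the choices made lower in the tower, and not only on $A$. We have no effective bound on the ordinal at which the tower stabilizes. Finally, we work with algebras over an operad, and do not construct the variant of \cite{GH,MG} in which power operations are added to the algebraic input (but see Remark \ref{rem:other}).
\end{rem}

\subsection{Completeness hypotheses}

The closest earlier work is \cite{PV}. It places the tower inside a prestable $\infty$-category with a periodicity operator $\tau$, such as Pstr\k{a}gowski's synthetic spectra \cite{Pst}, and proves convergence when Postnikov towers converge there. This hypothesis is verified for Morava $E$-theory, and a separate argument treats spectra with prescribed bounded below mod $p$ homology. An example of Burklund, recorded in the same paper, shows that the hypothesis already fails for $H\mathbb{F}_p$.

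Later work has enlarged the setting while keeping a hypothesis of this kind. Patchkoria--Pstr\k{a}gowski \cite{PP} construct a tower, without multiplicative structure, for every adapted homology theory; they prove convergence for conservative theories of finite cohomological dimension. Barkan \cite{Bar} constructs monoidal towers, which converge for complete deformations. Balderrama--Pstr\k{a}gowski \cite{BP1,BP2} construct convergent towers for models of Malcev theories, including unstable ones; their treatment of homology theories leads to Postnikov complete variants of synthetic spectra. To our knowledge, none of these theories determines $\sM_A$ in general when completeness fails.

We use the language of \cite{PV,Bar} throughout, and the finite part of our tower is not new. The deformation that we attach to an arbitrary object $E$ is a variant of those in \cite{Pst,PP,Bur}, and its heart is a quotient of the kind studied by Balmer--Krause--Stevenson \cite{BKS}. Our contributions are the infinite stages, the convergence theorem, and the counterexample.

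\subsection{Long towers}

The idea of going past $\omega$ comes from Dror--Dwyer \cite{DD}, who reach the homology localization of a space by iterating an Adams-type correction transfinitely. Yanovski \cite{Yan} studies a related transfinite tower of $\infty$-categories, and proves convergence in the dual, monadic case. In \cite{DD} one begins with a space and builds a tower under it, and our Proposition \ref{prop:DD} is an analog of that result. In a realization problem there is no object to begin with. The main point of this paper is that a sufficiently long tower of approximations forces one to exist. The argument combines a cardinality argument in the style of Bousfield \cite{Bou} with the familiar proof that a tree of unbounded rank has an infinite branch.

\subsection{Conventions}

We follow \cite{HTT,HA} for $\infty$-categories. An operad is a single-colored $\infty$-operad. Our t-structures are indexed homologically, with truncations $X_{\geq n}$ and $X_{\leq n}$. We write $\Sigma^{-1}$ for the loop functor of a stable $\infty$-category, and as in \cite{MG} we reserve $\Omega$ for the shift of internal grading. Fibers of maps of algebras are fibers of underlying objects in the ambient stable $\infty$-category. We write $[0,\alpha]$ for the poset of ordinals $\beta \leq \alpha$, and we do not count $0$ as a limit ordinal.

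\subsection{Outline}

\begin{itemize}
\item In \S\ref{sec:overview}, we state the results and describe the method.
\item In \S\ref{sec:topology}, we recall deformations and attach one to an object $E$.
\item In \S\ref{sec:algebra}, we identify its algebraic part and add operadic structure.
\item In \S\ref{sec:homalg}, we discuss Andr\'e--Quillen cohomology and k-invariants.
\item In \S\ref{sec:decomp}, we construct the tower and prove that it converges.
\item In \S\ref{sec:example}, we give the counterexample.
\end{itemize}

\section{Informal overview}\label{sec:overview}

\subsection{The moduli space of realizations}

Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category that has compact unit and is generated by dualizable objects. Let $E \in \cC$ be any object, and let $\cO$ be any operad. We will construct a symmetric monoidal Grothendieck abelian category $\cA$ and a lax symmetric monoidal homology theory
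\[ h : \cC \to \cA \]
that vanishes exactly on those $X$ with $E \otimes X \simeq 0$. Under the hypotheses of \cite{MG}, we may take $\cA$ to be the category of $E_\star E$-comodules and $h = E_\star$.

Fix $A \in \Alg_\cO(\cA)$. The \bit{moduli space of realizations} $\sM_A$ is the space of $E$-local $\cO$-algebras $X$ in $\cC$ with $h(X) \cong A$. For an $A$-module $M$ there are Andr\'e--Quillen cohomology spaces $\sH^n(A;M)$. We write $H^n(A;M)$ for their groups of path components and $\widehat{\sH}^n(A;M)$ for their homotopy orbits under $\Aut(A,M)$.

\subsection{Obstructions to realization}

\begin{thm}[\ref{thm:climb} and \ref{thm:converge}]\label{thm:main}
There is a tower of spaces $\sM_\alpha(A)$ under $\sM_A$, indexed by the ordinals, with the following properties.
\begin{enumerate}
\item We have $\sM_0(A) \simeq B\Aut(A)$, and for $1 \leq n < \omega$ there is a pullback square
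\[ \begin{tikzcd}
\sM_n(A) \arrow{r} \arrow{d} & B\Aut(A,\Omega^n A) \arrow{d} \\
\sM_{n-1}(A) \arrow{r} & \widehat{\sH}^{n+2}(A;\Omega^n A).
\end{tikzcd} \]
\item For a limit ordinal $\lambda$ we have $\sM_\lambda(A) \simeq \lim_{\alpha<\lambda} \sM_\alpha(A)$. A point of this space determines an $E$-local $\cO$-algebra $Y$ and a map $\varepsilon : h(Y) \to A$ in $\Alg_\cO(\cA)$. The fiber of $\sM_{\lambda+1}(A) \to \sM_\lambda(A)$ over this point is the set of sections of $\varepsilon$.
\item For $1 \leq n < \omega$, a point of $\sM_{\lambda+n}(A)$ determines a point
\[ \chi \in \sH^{n+1}(A;\Omega^n \ker \varepsilon) , \]
where $A$ acts on $\ker \varepsilon$ through the chosen section. The fiber of $\sM_{\lambda+n+1}(A) \to \sM_{\lambda+n}(A)$ over it is the space of paths from $0$ to $\chi$.
\item There is an ordinal $\theta$ such that $\sM_A \to \sM_\alpha(A)$ is an equivalence for all $\alpha \geq \theta$.
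\end{enumerate}
\end{thm}

Thus $A$ is realizable if and only if it can be lifted to every stage of the tower. We prove the theorem for algebras under a fixed base, and in an arbitrary deformation in the sense of Definition \ref{defn:deformation}. When Postnikov towers converge one may take $\theta = \omega$, which recovers the convergence theorem of \cite{PV}. In general one may not.

\begin{thm}[\ref{thm:example}]
There are $\cC$ and $E$ satisfying the hypotheses of \cite{MG}, and a commutative algebra $A$ in $E_\star E$-comodules, such that for $\cO = \EE_\infty$ we have $H^{n+2}(A;\Omega^n A) = 0$ for all $n \geq 1$ but $\sM_A = \varnothing$. The same happens for the trivial operad.
\end{thm}

\noindent Here $\cC$ is the derived $\infty$-category of a graded commutative ring. We do not know such an example with $\cC = \Sp$.

\subsection{Why the tower converges}

An approximation to a realization is an object $Z$ over $A$ in a deformation of $\cC$. Its failure to be a realization is measured by its \emph{defect}, the fiber of $Z/\tau \to A$. A section of this map determines a better approximation $Z \times_{Z/\tau} A$, whose defect maps to that of $Z$ by zero. Repeating this step $\omega$ times gives the Goerss--Hopkins tower. Homology does not commute with limits, so a new defect may appear in the limit, and we then begin again.

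Homology does commute with filtered colimits, and this is how we produce a realization. There is only a set of objects below a given size. So if the tower is long enough, then any small object that maps to all of its stages admits a map, zero on defects, to another such object. The colimit of a sequence of these maps has no defect.

\section{Topology}\label{sec:topology}

\subsection{Deformations}

The following is essentially the setting of \cite{PV,Bar}, with no completeness assumption.

\begin{defn}\label{defn:deformation}
A \bit{deformation} is a presentably symmetric monoidal stable $\infty$-category $\cD$ with an accessible t-structure, an invertible object $T$, and a map $\tau : \Sigma T \to \unit$, subject to the following conditions.
\begin{enumerate}
\item The subcategory $\cD_{\geq 0}$ contains $\unit$ and is closed under tensor products, and $\cD_{\leq 0}$ is closed under filtered colimits.
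\item An object whose homotopy objects all vanish is zero.
\item The functor $\Omega = T \otimes -$ is t-exact, and $\tau$ identifies $\Sigma T$ with $\unit_{\geq 1}$.
\end{enumerate}
\end{defn}

\begin{notn}
We write $\cA$ for the heart of $\cD$. It is a Grothendieck abelian category, and the functors $\pi_i : \cD \to \cA$ preserve filtered colimits. The cofiber $\unit/\tau \simeq \pi_0 \unit$ is a commutative algebra. We write $X/\tau = \unit/\tau \otimes X$ and $\bD = \Mod_{\unit/\tau}(\cD)$. The $\infty$-category $\bD$ inherits a t-structure with the same heart.
\end{notn}

\begin{obs}\label{obs:spiral}
The cofiber sequence $\Sigma\Omega X \to X \to X/\tau$ gives the \bit{spiral exact sequence}
\[ \cdots \to \pi_{i+1}(X/\tau) \to \Omega \pi_{i-1} X \xrightarrow{\tau} \pi_i X \to \pi_i (X/\tau) \to \cdots . \]
It also shows that $X \mapsto X/\tau$ preserves limits. For $V \in \bD$, the action map $V/\tau \to V$ is a retraction of $V \to V/\tau$, so its fiber is naturally $\Sigma^2 \Omega V$.
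\end{obs}

\begin{defn}
A connective object $X$ is \bit{periodic} if $X/\tau$ is discrete. Equivalently, $\tau : \Omega\pi_{i-1}X \to \pi_i X$ is an isomorphism for all $i \geq 1$. In this case $X/\tau \simeq \pi_0 X$.
\end{defn}

\begin{lem}\label{lem:periodic}
\leavevmode
\begin{enumerate}
\item If $X$ is connective and $X/\tau \simeq 0$, then $X \simeq 0$.
\item If $X \in \cD$ and $X/\tau$ is discrete, then $X_{\geq 0}$ is periodic.
\item Periodic objects are closed under limits in $\cD_{\geq 0}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two claims follow from the spiral exact sequence. For the third, $X$ is periodic exactly when the map $\Omega X \to (\Sigma^{-1}X)_{\geq 0}$ induced by $\tau$ is an equivalence. Both sides preserve limits as endofunctors of $\cD_{\geq 0}$.
\end{proof}

\begin{obs}\label{obs:generic}
Let $\cD[\tau^{-1}] \subset \cD$ consist of the objects on which $\tau$ is invertible. It is a smashing localization, with $X[\tau^{-1}] = \colim_n \Sigma^{-n}\Omega^{-n}X$. The symmetric monoidal functor $\cD_{\geq 0} \to \cD[\tau^{-1}]$ has the right adjoint $\nu W = W_{\geq 0}$. Since $\pi_i (X[\tau^{-1}]) = \colim_n \Omega^{-n}\pi_{i+n}X$, the counit is an equivalence, and the unit is an equivalence exactly on periodic objects. The adjunction lifts to algebras over any operad $\cO$. So $\nu$ identifies $\Alg_\cO(\cD[\tau^{-1}])$ with the $\infty$-category of $\cO$-algebras in $\cD_{\geq 0}$ whose underlying objects are periodic.
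\end{obs}

\subsection{The deformation of a homology theory}

\begin{ass}\label{ass:C}
Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category with compact unit. Let $\cP \subset \cC$ be a full subcategory of dualizable objects that generates $\cC$, contains $\unit$, and is closed under finite sums, shifts, tensor products and duals. Let $E$ be a filtered colimit of objects of $\cP$.
\end{ass}

\begin{rem}\label{rem:anyE}
If $\cC$ is generated by dualizable objects, we may let $\cP$ consist of all of them. These are then the compact objects, so that \emph{every} $E \in \cC$ is allowed.
\end{rem}

\begin{constr}
Let $\cD'$ be the $\infty$-category of functors $\cP^\op \to \Sp$ that preserve finite products, with its pointwise t-structure. For $X \in \cC$, let $\widetilde{y}X \in \cD'$ be the mapping spectrum functor $\hom(-,X)$, and let $yX = (\widetilde{y}X)_{\geq 0}$. Give $\cD'$ the Day convolution, for which $y|_\cP$ is symmetric monoidal \cite[\S 4.8.1]{HA}. With $T = y(\Sigma^{-1}\unit)$ we have $\Sigma T \simeq (y\unit)_{\geq 1}$.

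For $P \in \cP$ with dual $P^\vee$ we have $(yP \otimes F)(Q) \simeq F(Q \otimes P^\vee)$, so $yP \otimes -$ is t-exact. In particular, $\cD'$ is a deformation. As $y$ preserves filtered colimits, $yE \otimes -$ is t-exact as well. Its kernel $\cN$ is therefore a presentable localizing tensor ideal, and $F \in \cN$ if and only if $\pi_i F \in \cN$ for all $i$. We write
\[ q : \cD' \to \cD = \cD'/\cN \]
for the resulting symmetric monoidal localization.
\end{constr}

\begin{prop}\label{prop:deformation}
The $\infty$-category $\cD$ is a deformation for which $q$ is t-exact, and there is a symmetric monoidal equivalence $\cD[\tau^{-1}] \simeq L_E\cC$. The homology theory $h(X) = q\pi_0 yX$ vanishes exactly on the $E$-acyclic objects, and $\pi_0 \nu X \cong h(X)$ for $X \in L_E\cC$.
\end{prop}

\begin{proof}
Let $G \in \cD'_{\leq 0}$, and form the cofiber sequence $N \to G \to G'$ with $N \in \cN$ and $G'$ local. We have $N_{\geq 1} \in \cN$, so $[N_{\geq 1},N] \cong [N_{\geq 1},G] = 0$, and thus $N \in \cD'_{\leq 0}$. It follows that $G' \in \cD'_{\leq 1}$ and that $\pi_1 G' \subset \pi_0 N$ lies in $\cN$. The map $\Sigma\pi_1 G' \to G'$ is then zero, so $G' \in \cD'_{\leq 0}$.

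Consequently the essential images of $\cD'_{\geq 0}$ and $\cD'_{\leq 0}$ form a t-structure on $\cD$. The functor $yE \otimes -$ descends to a conservative, t-exact, colimit-preserving functor $\cD \to \cD'$. Hence this t-structure is accessible and compatible with filtered colimits, and homotopy objects detect zero objects. The other axioms pass along $q$.

The inclusion $\cP \subset \cC$ extends to a symmetric monoidal left adjoint $r : \cD' \to \cC$, which inverts $\tau$. Its right adjoint $\widetilde{y}$ is conservative and preserves colimits. The natural map $F[\tau^{-1}] \to \widetilde{y}rF$ is an equivalence for $F = yP$, and hence for all $F$. So $r$ restricts to a symmetric monoidal equivalence $\cD'[\tau^{-1}] \simeq \cC$. It follows that $yE \otimes \widetilde{y}X \simeq \widetilde{y}(E \otimes X)$, so this equivalence identifies $\cN \cap \cD'[\tau^{-1}]$ with the $E$-acyclic objects. Passing to quotients gives $\cD[\tau^{-1}] \simeq L_E\cC$, with $\nu X = qyX$. Finally, t-exactness gives $yE \otimes \pi_0 yX \simeq \pi_0 y(E \otimes X)$, which vanishes exactly when $E \otimes X$ does.
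\end{proof}

\section{Algebra}\label{sec:algebra}

\subsection{Foundations of algebra}

In this subsection $\cD$ is the deformation of Proposition \ref{prop:deformation}. The heart $\cA'$ of $\cD'$ is the category of additive functors $\ho(\cP)^\op \to \Ab$. On hearts, $q$ is exact and has a fully faithful right adjoint. So $\cA$ is the Gabriel quotient of $\cA'$ by the kernel of the exact functor $\widehat{E} \otimes -$, where $\widehat{E} = [-,E]$.

\begin{prop}\label{prop:special}
The $\infty$-category $\bD$ is equivalent to the derived $\infty$-category $D(\cA)$, with the tensor product induced by the derived tensor product of $\cA'$.
\end{prop}

\begin{proof}
The connective $\unit/\tau$-modules in $\cD'$ have the compact projective generators $yP/\tau \simeq [-,P]$, and these span a symmetric monoidal subcategory equivalent to $\ho(\cP)$. Hence $\Mod_{\unit/\tau}(\cD') \simeq D(\cA')$ as symmetric monoidal $\infty$-categories \cite[5.5.8.22]{HTT}. Its quotient by the complexes with homology in $\cN$ is $\bD$. The functor $D(\cA') \to D(\cA)$ has the same kernel. It is also a localization: its right adjoint is computed by applying the right adjoint of $\cA' \to \cA$ to K-injective complexes, and so the counit is an equivalence.
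\end{proof}

Suppose now, as in \cite[\S 3]{MG}, that $\cC$ is generated by a family $\cG = \{S^\beta\}$ of invertible objects closed under shifts and tensor products. Suppose also that $E$ is a homotopy commutative ring. It satisfies \bit{Adams's condition} if it is a filtered colimit of dualizable objects $E_i$ such that each $E_\star E_i^\vee$ is projective and $[E_i^\vee,M] \cong \hom_{E_\star}(E_\star E_i^\vee,\pi_\star M)$ for all homotopy $E$-modules $M$.

\begin{prop}\label{prop:comod}
Suppose that $E$ satisfies Adams's condition. Let $\cP$ consist of the dualizable objects $P$ such that the homotopy $E$-module $E \otimes P$ is a retract of a finite sum of modules $E \otimes S^\beta$. Then Assumption \ref{ass:C} holds, $\cA$ is the symmetric monoidal category of $E_\star E$-comodules, and $h = E_\star$.
\end{prop}

\begin{proof}
The closure properties of $\cP$ hold because $P \mapsto E \otimes P$ is a symmetric monoidal functor to free homotopy $E$-modules. Adams's condition makes $E \otimes E_i^\vee$ a retract of a sum of modules $E \otimes S^\beta$, and a finite sum suffices since $E_i^\vee$ is compact. So $E_i \in \cP$.

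The category $\Mod_{\widehat{E}}(\cA')$ has the compact projective generators $\widehat{E} \otimes [-,P] \cong [-,E \otimes P]$. By the definition of $\cP$, those with $P \in \cG$ suffice. So evaluation on $\cG$ is a symmetric monoidal equivalence from this category to graded $E_\star$-modules. The symmetric monoidal functor $\widehat{E} \otimes - : \cA \to \Mod_{\widehat{E}}(\cA')$ is an exact and conservative left adjoint, so it is comonadic. Its comonad is $(\widehat{E} \otimes \widehat{E}) \otimes_{\widehat{E}} -$, which corresponds to $E_\star E \otimes_{E_\star} -$. It carries $h(X)$ to $[-,E \otimes X]$, which corresponds to $E_\star X$.
\end{proof}

\begin{rem}
Suppose only that $E_\star E$ is flat, and take $\cP$ as in Remark \ref{rem:anyE}. The same descent argument identifies $\cA$ with comodules over $\widehat{E} \otimes \widehat{E}$ in $\cA'$. Whenever $E_\star X$ is flat we have $[-,E \otimes X] \cong \widehat{E} \otimes_{E_\star} E_\star X$, since both sides are cohomological functors on $\cP$ and they agree on $\cG$. So realizing a flat comodule algebra $A$ is the same as realizing the algebra $\widehat{E} \otimes_{E_\star} A$ in $\cA$, and our results apply to this problem without Adams's condition.
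\end{rem}

\subsection{Operadic structures}

From here until the end of \S\ref{sec:decomp}, $\cD$ is an arbitrary deformation.

\begin{notn}
Fix an operad $\cO$ and a base algebra $B \in \Alg_\cO(\cD_{\geq 0})$, which is initial in the absolute case. We write
\[ \cX = \Alg_\cO(\cD_{\geq 0})_{B/} , \qquad \bX = \Alg_\cO(\bD_{\geq 0})_{(B/\tau)/} , \qquad \cX^\heartsuit = \Alg_\cO(\cA)_{\pi_0 B/} . \]
We fix an object $A \in \cX^\heartsuit$.
\end{notn}

\begin{obs}\label{obs:formal}
The $\infty$-categories $\cX$ and $\bX$ are presentable, and their forgetful functors to $\cD_{\geq 0}$ and $\bD_{\geq 0}$ are conservative and preserve limits and sifted colimits \cite[\S\S 3.2.2--3.2.3]{HA}. Truncation is a symmetric monoidal localization, so it lifts to both, and in both the discrete objects form $\cX^\heartsuit$. The functor $Z \mapsto Z/\tau$ lifts to a left adjoint of the forgetful functor $\bX \to \cX$, which we omit from the notation. Consequently
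\[ P_n Z = (Z/\tau)_{\leq n} \]
defines a left adjoint to $\bX_{\leq n} \to \cX$.
\end{obs}

\begin{defn}
An \bit{$A$-module} is an abelian group object of $\cX^\heartsuit_{/A}$. We denote it by the kernel $M$ of its map to $A$. We write $\Mod_A$ for the category of these, and $\Aut(A,M)$ for the automorphism group of the pair.
\end{defn}

\begin{obs}\label{obs:action}
Let $W$ be an $\cO$-algebra. Each $r$-ary operation with a distinguished input gives an \bit{action map} $W^{\otimes (r-1)} \otimes F \to F$, where $F$ is an algebra under $W$ or the fiber of a map of these. Objects equipped with such a map form a stable $\infty$-category tensored over $\cD$. So action maps are carried along by fibers, cofibers, and tensor products with fixed objects.

An $A$-module $M$ is determined by its underlying object and its action maps, because additivity forces every operation with two or more inputs from $M$ to vanish. This specifies the modules $\Omega^n A$. It also specifies the modules $\Omega^n N$, where $N$ is the kernel of a map to $A$ in $\cX^\heartsuit$ with a chosen section.
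\end{obs}

\section{Homotopical algebra}\label{sec:homalg}

The results of this section are standard for $\EE_k$-algebras \cite[\S 7.4.1]{HA}. We give proofs that apply to any operad.

\subsection{Cohomology}

Let $\cY$ be the $\infty$-category of pointed objects of $\bX_{/A}$. The underlying object of $K \in \cY$ splits as $A \oplus F(K)$, and the functor $F : \cY \to \bD_{\geq 0}$ is conservative and preserves limits and sifted colimits. Let $\cY_n \subset \cY$ consist of those $K$ for which $F(K)$ is concentrated in degree $n$.

\begin{lem}\label{lem:EM}
For $n \geq 1$, taking $n$-fold loop objects gives an equivalence $\cY_n \simeq \Mod_A$.
\end{lem}

\begin{proof}
For $n \geq 0$, the loop functor $\cY_{n+1} \to \Grp(\cY_n)$ is right adjoint to the bar construction. After applying $F$ these become the inverse equivalences $\Sigma^{-1}$ and $\Sigma$, so they are inverse equivalences. The ordinary category $\cY_0$ has a faithful product-preserving functor to $\cA$, so its group objects are abelian and $\Grp(\cY_0) \simeq \Mod_A$. Since $\Grp(\Mod_A) \simeq \Mod_A$, the claim follows by induction.
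\end{proof}

\begin{defn}
Let $K_A(M,n) \in \cY_n$ correspond to $M \in \Mod_A$. The \bit{Andr\'e--Quillen cohomology space} is the pointed space
\[ \sH^n(A;M) = \hom_{\bX_{/A}}(A,K_A(M,n)) . \]
We write $H^n(A;M)$ for its $\pi_0$ and $\widehat{\sH}^n(A;M)$ for its homotopy orbits under $\Aut(A,M)$. The basepoint gives a map $B\Aut(A,M) \to \widehat{\sH}^n(A;M)$.
\end{defn}

\noindent For the trivial operad and $B = 0$, in the setting of Proposition \ref{prop:special}, we have $H^n(A;M) = \Ext^n_\cA(A,M)$.

\subsection{k-invariants}

Fix $n \geq 1$. Let $\sT_n$ be the space of objects $R \in \bX$ with $\pi_0 R \cong A$ and $\pi_i R = 0$ for $i \neq 0,n$. Let $\sT_n^+$ be the space of such objects equipped with a section of $R \to \pi_0 R$.

\begin{prop}\label{prop:kinv}
There is a pullback square
\[ \begin{tikzcd}
\sT_n^+ \arrow{r} \arrow{d} & \coprod_M B\Aut(A,M) \arrow{d} \\
\sT_n \arrow{r} & \coprod_M \widehat{\sH}^{n+1}(A;M) ,
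\end{tikzcd} \]
where the coproducts run over isomorphism classes of pairs $(A,M)$. The lower map sends $R$ to the summand of $M = \pi_n R$, with the action maps induced by those of $R$.
\end{prop}

\begin{proof}
Let $\cW$ be the $\infty$-category of spans $X_1 \leftarrow X_0 \to X_2$ in $\bD_{\geq 0}$ whose legs have $(n+1)$-connective cofibers $C_1$ and $C_2$. It is symmetric monoidal under the pointwise tensor product. The constant span functor $(\bD_{\geq 0})_{\leq n+1} \to \cW$ has the left adjoint $X \mapsto (\colim X)_{\leq n+1}$. We claim that this left adjoint is symmetric monoidal.

Indeed, the map $\colim(X \otimes X') \to \colim X \otimes \colim X'$ is an equivalence if either span is constant. So its cofiber is unchanged when we replace $X$ by $C_1 \leftarrow 0 \to C_2$ and do the same for $X'$. This cofiber is thus $(C_1 \otimes C_2') \oplus (C_2 \otimes C_1')$, which is $(2n+2)$-connective. As $n+1 \leq 2n$, the map is an equivalence on $(n+1)$-truncations. The adjunction therefore lifts to $\cO$-algebras \cite[7.3.2.12 and 7.3.2.13]{HA}.

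Apply this to the span $\pi_0 R \leftarrow R \to \pi_0 R$. Writing $A$ for $\pi_0 R$, we obtain a square of algebras
\[ \begin{tikzcd}
R \arrow{r} \arrow{d} & A \arrow{d}{0} \\
A \arrow{r}{\chi} & K
\end{tikzcd} \]
over $A$, naturally in $R$. The pushout of underlying objects is $A \oplus \Sigma^{n+1}\pi_n R$, which is already $(n+1)$-truncated. So the square is cocartesian on underlying objects, and hence cartesian. In particular $(K,0) \in \cY_{n+1}$. The equivalence of fibers $\Sigma^n \pi_n R \simeq \Sigma^{-1}F(K)$ respects the action maps of $R$, so $(K,0) \simeq K_A(\pi_n R,n+1)$.

By Lemma \ref{lem:EM}, the space of all data $(A,K,0,\chi)$ is $\coprod_M \widehat{\sH}^{n+1}(A;M)$. This defines the lower map. A section of $R \to A$ determines a homotopy from $0$ to $\chi$, which defines the upper map. Since $R \simeq A \times_K A$, the induced map on vertical fibers is an equivalence.
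\end{proof}

\section{Decomposition of moduli spaces}\label{sec:decomp}

\subsection{Realizations and $\alpha$-stages}

\begin{defn}
A \bit{realization} of $A$ is a periodic object $X \in \cX$ with $\pi_0 X \cong A$. We write $\sM_A$ for the space of realizations.
\end{defn}

\noindent By Observation \ref{obs:generic} and Proposition \ref{prop:deformation}, this specializes to the moduli space of \S\ref{sec:overview} when $B$ is initial. When $B = \nu B_0$, it specializes to the moduli space of realizations under an $E$-local algebra $B_0$.

\begin{defn}
The \bit{defect} of $Z \in \cX_{/A}$ is the object $\Delta(Z) = \fib(Z/\tau \to A)$ of $\cD$.
\end{defn}

\noindent The defect vanishes exactly when $Z$ is periodic and $\pi_0 Z \to A$ is an isomorphism. By Observation \ref{obs:spiral}, we have $\Delta(A) \simeq \Sigma^2\Omega A$. Every step in the tower will be an instance of the next lemma.

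\begin{lem}\label{lem:step}
Let $Z \in \cX_{/A}$, let $s$ be a section of $Z/\tau \to A$ in $\bX$, and let $Z_s = Z \times_{Z/\tau} A$. Then the map $\Delta(Z_s) \to \Delta(Z)$ is null, and there is an equivalence
\[ \Delta(Z_s) \simeq \Sigma\Omega\Delta(Z) \]
that respects the action maps of $Z_s$.
\end{lem}

\begin{proof}
Write $V = Z/\tau$. The fiber $\Sigma\Omega Z$ of $Z \to V$ is connective, so the square defining $Z_s$ is cartesian in $\cD$. Consider the diagram
\[ \begin{tikzcd}
Z_s/\tau \arrow{r} \arrow{d} & A/\tau \arrow{r} \arrow{d} & A \arrow{d}{s} \\
Z/\tau \arrow{r} & V/\tau \arrow{r} & V
\end{tikzcd} \]
over $A$, in which the right-hand horizontal maps are counits. The lower composite is the identity of $V$. So $Z_s/\tau \to Z/\tau$ factors through $A$, over $A$, which proves the first claim.

The total fiber of the outer rectangle is $\Delta(Z_s)$. The left square is cartesian in $\cD$, so this agrees with the total fiber of the right square. By Observation \ref{obs:spiral}, the latter is $\Sigma^2\Omega\fib(s)$, and $\fib(s) \simeq \Sigma^{-1}\Delta(Z)$ because $s$ is a section. The diagram consists of algebras under $Z_s$, so these equivalences respect action maps by Observation \ref{obs:action}.
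\end{proof}

\begin{notn}
We set $\ell(n) = n+2$ for $n < \omega$. We set $\ell(\lambda+n) = n$ for a limit ordinal $\lambda$ and $n < \omega$.
\end{notn}

\begin{defn}\label{defn:stage}
An \bit{$\alpha$-stage} is a functor $Z_\bullet : [0,\alpha]^\op \to \cX$ with the following properties.
\begin{enumerate}
\item The object $Z_0$ is discrete and isomorphic to $A$.
\item For $\beta < \alpha$ and $\ell = \ell(\beta)$, the map $P_\ell Z_{\beta+1} \to Z_0$ is an equivalence and the square
\[ \begin{tikzcd}
Z_{\beta+1} \arrow{r} \arrow{d} & P_\ell Z_{\beta+1} \arrow{d} \\
Z_\beta \arrow{r} & P_\ell Z_\beta
\end{tikzcd} \]
is cartesian.
\item For each limit ordinal $\lambda \leq \alpha$, we have $Z_\lambda \simeq \lim_{\beta<\lambda} Z_\beta$ in $\cX$.
\end{enumerate}
We write $\sM_\alpha(A)$ for the space of $\alpha$-stages. When discussing a single stage, we write $A$ for $Z_0$.
\end{defn}

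\begin{obs}\label{obs:limits}
Restriction makes the spaces $\sM_\alpha(A)$ into a tower, with $\sM_0(A) \simeq B\Aut(A)$. Condition (3) says that $Z_\lambda$ is given by right Kan extension, so $\sM_\lambda(A) \simeq \lim_{\alpha<\lambda}\sM_\alpha(A)$ for every limit ordinal $\lambda$.
\end{obs}

\begin{prop}\label{prop:stages}
Let $Z_\bullet$ be an $\alpha$-stage.
\begin{enumerate}
\item If $\alpha = n$ is finite, then $\Delta(Z_\alpha) \simeq \Sigma^{n+2}\Omega^{n+1}A$.
\item If $\alpha = \lambda$ is a limit ordinal, then $Z_\lambda$ is periodic.
\item If $\alpha = \lambda+n$ for a limit ordinal $\lambda$ and $1 \leq n < \omega$, then $\Delta(Z_\alpha) \simeq \Sigma^n\Omega^n N$, where $N = \ker(\pi_0 Z_\lambda \to A)$.
\item The space of extensions of $Z_\bullet$ to an $(\alpha+1)$-stage is equivalent to the space of sections of $Z_\alpha/\tau \to A$ in $\bX$. The section $s$ corresponds to $Z_{\alpha+1} = (Z_\alpha)_s$.
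\end{enumerate}
The equivalences in (1) and (3) respect action maps.
\end{prop}

\begin{proof}
We use induction on $\alpha$. Claim (1) holds for $\alpha = 0$.

Assume (1)--(3) for $\alpha$, and write $\ell = \ell(\alpha)$. Then $Z_\alpha/\tau = P_\ell Z_\alpha$. If a section $s$ exists, then $\Delta(Z_\alpha)$ is concentrated in degree $\ell$. By Lemma \ref{lem:step}, $\Delta((Z_\alpha)_s)$ is then concentrated in degree $\ell+1$, so that $P_\ell((Z_\alpha)_s) \simeq A$.

Now consider the adjunction
\[ P_\ell : \cX_{/Z_\alpha} \rightleftarrows (\bX_{\leq \ell})_{/P_\ell Z_\alpha} , \]
whose right adjoint is pullback along $Z_\alpha \to P_\ell Z_\alpha$. The sections form the full subcategory of the right side on the objects whose map to $A$ is an equivalence. We have just shown that the counit is an equivalence at each of them. By definition, the extensions of $Z_\bullet$ are the objects of the left side that are sent to sections and at which the unit is an equivalence. This proves (4) for $\alpha$. Lemma \ref{lem:step} then gives (1) or (3) for $\alpha+1$.

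It remains to prove (2), assuming the proposition below $\lambda$. If $\lambda$ is a limit of limit ordinals, then $Z_\lambda$ is a limit of periodic objects, and we apply Lemma \ref{lem:periodic}(3). Otherwise $\lambda = \mu+\omega$ for some $\mu$. Let $\widehat{Z}$ be the limit of the objects $Z_{\mu+n}$ in $\cD$, so that $Z_\lambda \simeq \widehat{Z}_{\geq 0}$. The fiber of $\widehat{Z}/\tau \to A$ is $\lim_n \Delta(Z_{\mu+n})$. This vanishes, since the transition maps are null by (4) and Lemma \ref{lem:step}. So $\widehat{Z}/\tau$ is discrete, and we apply Lemma \ref{lem:periodic}(2).
\end{proof}

\begin{obs}\label{obs:finite}
For finite $n$, the fiber of $Z_{n+1} \to Z_n$ is $\Sigma^{-1}\Delta(Z_n) \simeq \Sigma^{n+1}\Omega^{n+1}A$. So an $n$-stage is the Postnikov tower of an $n$-truncated object $Z$ with $\pi_0 Z \cong A$ and $\pi_i(Z/\tau) = 0$ for $1 \leq i \leq n+1$.

Conversely, the Postnikov tower of any such $Z$ is an $n$-stage. Indeed, for $m < n$ the spiral exact sequence shows that $P_{m+2}(Z_{\leq m+1}) \simeq A$. It also shows that the comparison map from $Z_{\leq m+1}$ to the pullback in Definition \ref{defn:stage}(2) is a map of $(m+1)$-truncated objects, in each of which $\tau^i : \Omega^i A \to \pi_i$ is invertible for $i \leq m+1$. So this map is an equivalence.

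These are the conditions that define $n$-stages in \cite[\S 8.1]{MG}, with $\pi_* Z$ and $\pi_*(Z/\tau)$ in the roles of natural and classical $E$-homology.
\end{obs}

We now map realizations to stages. A \bit{realization over} an $\alpha$-stage $Z_\bullet$ is a periodic object $X \in \cX$ with a map $X \to Z_\alpha$ such that $\pi_0 X \to Z_0$ is an isomorphism.

\begin{prop}\label{prop:rho}
There are compatible maps $\rho_\alpha : \sM_A \to \sM_\alpha(A)$. The fiber of $\rho_\alpha$ over $Z_\bullet$ is the space of realizations over $Z_\bullet$, and this is contractible if $\Delta(Z_\alpha) \simeq 0$.
\end{prop}

\begin{proof}
Let $\widetilde{\sM}_\alpha$ be the space of $\alpha$-stages equipped with a realization over them. We claim that the projection $\widetilde{\sM}_\alpha \to \sM_A$ is an equivalence, so that the other projection defines $\rho_\alpha$ and has the stated fibers.

Fix $X \in \sM_A$. The fiber over $X$ is a space of towers in $\cX_{X/}$, and we show by induction that it is contractible. For $\alpha = 0$ this is the universal property of $X \to \pi_0 X$. At a limit ordinal the fiber is the limit of the earlier ones. For the successor step, suppose we are given $f : X \to Z_\alpha$. Then $f/\tau$ is a section of $Z_\alpha/\tau \to A$. By adjunction, a lift of $f$ to $(Z_\alpha)_s$ is the same as a path from $f/\tau$ to $s$ in the space of sections. The space of pairs of a section $s$ and such a path is contractible, which proves the claim.

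If $\Delta(Z_\alpha) \simeq 0$, then $Z_\alpha$ is itself a realization over $Z_\bullet$. For any other, the map $X \to Z_\alpha$ is an equivalence by Lemma \ref{lem:periodic}(1), applied to its cofiber.
\end{proof}

\subsection{Climbing the tower}

\begin{thm}\label{thm:climb}
If $\lambda$ is a limit ordinal, then the fiber of $\sM_{\lambda+1}(A) \to \sM_\lambda(A)$ over $Z_\bullet$ is the set of sections of $\varepsilon : \pi_0 Z_\lambda \to A$ in $\cX^\heartsuit$. If $\alpha$ is not a limit ordinal, then there is a pullback square
\[ \begin{tikzcd}
\sM_{\alpha+1}(A) \arrow{r} \arrow{d} & \coprod_M B\Aut(A,M) \arrow{d} \\
\sM_\alpha(A) \arrow{r} & \coprod_M \widehat{\sH}^{\ell(\alpha)+1}(A;M) .
\end{tikzcd} \]
Its lower map sends $Z_\bullet$ to the summand of $M = \Omega^{n+1}A$ if $\alpha = n$ is finite, and to that of $M = \Omega^n\ker\varepsilon$ if $\alpha = \lambda+n$.
\end{thm}

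\begin{proof}
The first claim follows from parts (2) and (4) of Proposition \ref{prop:stages}. For the second, we have $\ell = \ell(\alpha) \geq 1$. By the same proposition, $Z_\bullet \mapsto P_\ell Z_\alpha$ defines a map $\sM_\alpha(A) \to \sT_\ell$. The construction $Z_\bullet \mapsto (P_\ell Z_{\alpha+1} \to P_\ell Z_\alpha)$ covers it by a map $\sM_{\alpha+1}(A) \to \sT_\ell^+$, which is an equivalence on fibers by part (4). Paste this pullback square to that of Proposition \ref{prop:kinv}. Parts (1) and (3), together with Observation \ref{obs:action}, identify the modules.
\end{proof}

\noindent In the setting of Assumption \ref{ass:C} we have $Z_\lambda \simeq \nu Y$ for an $E$-local algebra $Y$, and $\pi_0 Z_\lambda \cong h(Y)$. So we have proved parts (1)--(3) of Theorem \ref{thm:main}.

\subsection{Convergence}

We now state the central result.

\begin{thm}\label{thm:converge}
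There is an ordinal $\theta$ such that, for all $\alpha \geq \theta$, every $\alpha$-stage has $\Delta(Z_\alpha) \simeq 0$ and the map $\rho_\alpha : \sM_A \to \sM_\alpha(A)$ is an equivalence.
\end{thm}

We will use the following lemma twice: once to show that the tower of a realization returns to it, and once to show that every long tower comes from a realization.

\begin{lem}\label{lem:key}
Let $\cY$ be a presentable $\infty$-category, and let $D : \cY \to \cA$ preserve filtered colimits. There are an uncountable regular cardinal $\kappa$, and for each $Z \in \cY$ an ordinal $\theta(Z)$, with the following property.

Let $Z_\bullet : [0,\theta(Z)]^\op \to \cY$ be a tower with $Z_0 = Z$ in which every map $D(Z_{\beta+1}) \to D(Z_\beta)$ is zero. Let $W \to Z_{\theta(Z)}$ be a map from a $\kappa$-compact object. Then the composite $W \to Z$ factors, up to homotopy, through a $\kappa$-compact object $X$ with $D(X) = 0$.
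\end{lem}

\begin{proof}
Since $D$ is accessible, we can choose an uncountable regular $\kappa$ such that $\cY$ is $\kappa$-compactly generated and $D$ preserves $\kappa$-compact objects \cite[\S 5.4.2]{HTT}. The maps from $\kappa$-compact objects to $Z$ fall into a set of equivalence classes. Let $\theta = \theta(Z)$ be an infinite regular cardinal larger than the size of this set.

Call a map $g : W \to Z$ from a $\kappa$-compact object \emph{persistent} if it lifts to $Z_\beta$, up to homotopy, for every $\beta < \theta$. The given map is persistent. We claim that any persistent map factors as
\[ W \xrightarrow{f} W' \xrightarrow{g'} Z , \]
with $g'$ persistent and $D(f) = 0$.

For each $\beta < \theta$, choose a lift of $g$ to $Z_{\beta+1}$. The composite $W \to Z_\beta$ is sent to zero by $D$. Write $Z_\beta$ as a $\kappa$-filtered colimit of $\kappa$-compact objects. Since $W$ and $D(W)$ are $\kappa$-compact, we can factor this composite as $W \to W_\beta' \to Z_\beta$, where $W'_\beta$ is $\kappa$-compact and $D$ sends the first map to zero. By the choice of $\theta$, the maps $W'_\beta \to Z$ lie in a single equivalence class for a cofinal set of $\beta < \theta$. Any one of the maps in this class is persistent, which proves the claim.

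Iterating the claim gives a sequence $W = W_0 \to W_1 \to \cdots$ of $\kappa$-compact objects over $Z$ whose transition maps are sent to zero by $D$. Its colimit $X$ is $\kappa$-compact, and $D(X) = \colim_n D(W_n) = 0$.
\end{proof}

\begin{prop}\label{prop:DD}
For each realization $X$ there is an ordinal $\delta$ such that the $\delta$-stage $Z_\bullet = \rho_\delta(X)$ has $\Delta(Z_\delta) \simeq 0$.
\end{prop}

\begin{proof}
The stages $\rho_\alpha(X)$ are compatible under restriction. Write $Z_\beta$ for their terms, and let $Q_\beta = \cofib(X \to Z_\beta) \in \cD_{\geq 0}$. The composite $X/\tau \to Z_\beta/\tau \to A$ is an equivalence, so $Q_\beta/\tau \simeq \Delta(Z_\beta)$ naturally in $\beta$. It therefore suffices to find $\delta$ with $Q_\delta \simeq 0$.

For a limit ordinal $\lambda$, taking limits over $\beta < \lambda$ in $\cD$ gives a cofiber sequence $X \to \lim Z_\beta \to \lim Q_\beta$. As $X$ is connective, it remains a cofiber sequence after taking connective covers. So $Q_\lambda$ is the limit of the earlier terms in $\cD_{\geq 0}$.

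Apply Lemma \ref{lem:key} to $\cD_{\geq 0}$ and the functor $D(W) = \bigoplus_i \pi_i(W/\tau)$. The transition maps of $Q_\bullet$ are sent to zero, by Lemma \ref{lem:step}. Moreover $D(W) = 0$ implies $W \simeq 0$, by Lemma \ref{lem:periodic}(1). Hence for every $\beta$ and every $\kappa$-compact $W$, the map
\[ [W,Q_{\beta+\theta(Q_\beta)}] \to [W,Q_\beta] \]
is zero. Put $\beta_0 = 0$ and $\beta_{n+1} = \beta_n+\theta(Q_{\beta_n})$, and let $\delta = \sup_n \beta_n$. Then $Q_\delta \simeq \lim_n Q_{\beta_n}$. The towers of groups $[W,Q_{\beta_n}]$ and $[\Sigma W,Q_{\beta_n}]$ have zero transition maps, so the Milnor sequence gives $[W,Q_\delta] = 0$. The $\kappa$-compact objects generate $\cD_{\geq 0}$, and so $Q_\delta \simeq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converge}]
We begin with two remarks. First, if $\Delta(Z_\beta) \simeq 0$ in some stage, then all later transition maps are equivalences, so that all later defects vanish. Second, each $\sM_\alpha(A)$ is a small space, by Observation \ref{obs:limits} and Proposition \ref{prop:stages}(4).

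Apply Lemma \ref{lem:key} to $\cX_{/A}$ and the functor $D(W) = \bigoplus_i \pi_i\Delta(W)$, obtaining a cardinal $\kappa$ and ordinals $\theta(Z)$. Up to equivalence there is only a set of $\kappa$-compact $X \in \cX_{/A}$ with $\Delta(X) \simeq 0$. By Proposition \ref{prop:DD} and the first remark, a single ordinal $\delta$ works for all of them. By the second remark, there is an ordinal $\theta$ that is at least $\delta+\theta(Z_\delta)$ for every $\delta$-stage $Z_\bullet$ with $Z_0 = A$.

Let $Z_\bullet$ be an $\alpha$-stage with $\alpha \geq \theta$. By Lemma \ref{lem:step}, the tower $\beta \mapsto Z_{\delta+\beta}$ satisfies the hypothesis of Lemma \ref{lem:key}. Taking $W$ to be the initial object, we obtain a map $X \to Z_\delta$ in $\cX_{/A}$ with $X$ $\kappa$-compact and $\Delta(X) \simeq 0$. This is a realization over the restriction of $Z_\bullet$ to $[0,\delta]$. By Proposition \ref{prop:rho}, that restriction is equivalent to $\rho_\delta(X)$. So $\Delta(Z_\delta) \simeq 0$ by the choice of $\delta$, and therefore $\Delta(Z_\alpha) \simeq 0$. By Proposition \ref{prop:rho} again, every fiber of $\rho_\alpha$ is contractible.
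\end{proof}

\noindent This completes the proof of Theorem \ref{thm:main}. If one asks only about existence, there is a more explicit bound.

\begin{cor}
Let $\kappa$ be as in the preceding proof, and let $\theta_0$ be an infinite regular cardinal larger than the number of equivalence classes of $\kappa$-compact objects of $\cX_{/A}$. Then $A$ has a realization if and only if it has a $\theta_0$-stage.
\end{cor}

\begin{proof}
One direction is Proposition \ref{prop:rho}. For the other, apply Lemma \ref{lem:key} to the stage, with $Z = A$ and $W$ initial.
\end{proof}

\begin{rem}
Suppose that $\cD_{\geq 0}$ is Postnikov complete. By Observation \ref{obs:finite}, every $\omega$-stage then has $(Z_\omega)_{\leq n} \simeq Z_n$. So $\Delta(Z_\omega) \simeq 0$, and we may take $\theta = \omega$.
\end{rem}

\begin{rem}\label{rem:other}
The operad enters the construction of the tower and the proof of its convergence only through the properties listed in Observation \ref{obs:formal}. Any other kind of structured object with those properties has a convergent tower whose layers are the spaces of sections in Proposition \ref{prop:stages}(4). Only the identification of these spaces with Andr\'e--Quillen cohomology uses more.
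\end{rem}

\section{A counterexample}\label{sec:example}

\subsection{The ring}

Let $\Gamma$ be the group of Laurent monomials in variables $c_m$ and $s_m$, for $m \geq 1$. Put
\[ b_m = c_m s_{2m} s_{2m+1} s_m^{-1} , \qquad \gamma_m = s_m s_{m+1} \cdots s_{2m-1} , \]
so that
\begin{equation}\label{eq:gamma}
b_m \gamma_m = c_m \gamma_{m+1} .
\end{equation}
Let $S \subset \Gamma$ be the submonoid generated by the \emph{letters} $b_m,c_m,s_m$, and let $R = \QQ[S]$. We grade $R$ by $\Gamma$, and call this grading \emph{weight}. Let $I \subset R$ be the ideal generated by the letters.

\begin{lem}\label{lem:ring}
The associated graded ring of the $I$-adic filtration is
\[ G = \QQ[b_m,c_m,s_m : m \geq 1]/(b_m s_m : m \geq 1) . \]
Moreover, the words representing a given element of $S$ have bounded length.
\end{lem}

\begin{proof}
Call a commutative word in the letters \emph{reduced} if for no $m$ does it contain both $b_m$ and $s_m$. The substitution $b_m s_m \mapsto c_m s_{2m} s_{2m+1}$ lengthens a word and lowers its number of $b$'s. So every word can be reduced.

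Suppose that a reduced word contains $b_j$, $c_j$ and $s_j$ exactly $u_j$, $v_j$ and $w_j$ times, and put $u_0 = 0$. In the corresponding Laurent monomial, $s_j$ has exponent $w_j - u_j + u_{\lfloor j/2 \rfloor}$ and $c_j$ has exponent $u_j + v_j$. Since $u_j w_j = 0$, these exponents determine the word, by induction on $j$. So each element of $S$ has a unique reduced word, which is its longest word. Hence $I^n$ is spanned by the reduced words of length at least $n$, and the description of $G$ follows.
\end{proof}

\begin{notn}
Let $\cC$ be the derived $\infty$-category of $(\Gamma \times \ZZ)$-graded $R$-modules. We call the extra $\ZZ$-grading \emph{level}, and we place $R$ in level $0$. Let $E = R/I = \QQ$.
\end{notn}

The shifts of $R$ are compact invertible generators of $\cC$. Every homotopy $E$-module is a sum of shifts of $E$, so any presentation of $E$ as a filtered colimit of perfect complexes verifies Adams's condition. We take $\cP$ as in Proposition \ref{prop:comod}. Then $\cA$ is the category of graded comodules over $\Lambda = E_\star E = \Tor^R(\QQ,\QQ)$.

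\begin{obs}\label{obs:koszul}
The ring $G$ is Koszul, being a filtered union of tensor products of the Koszul algebras $\QQ[c]$ and $\QQ[b,s]/(bs)$; see \cite[Chapters 2 and 3]{PoPo} for the facts about Koszul algebras used here. The $I$-adic filtration of the bar complex of $R$ is finite in each weight, by Lemma \ref{lem:ring}, and its associated graded is the bar complex of $G$. The group $\Tor_n^G(\QQ,\QQ)$ is concentrated in word length $n$, while the differentials of the spectral sequence lower $n$ and raise word length. So they vanish, and $\Lambda$ is the quadratic dual coalgebra of $G$, with $\Lambda_1 = G_1 = I/I^2$.

Consequently, a comodule $M$ that is bounded in homological degree is the same as a graded vector space with maps $\partial : M_i \to G_1 \otimes M_{i-1}$ whose $G$-linear extension to $G \otimes M$ squares to zero. The Koszul resolution computes $\Ext^s_\Lambda(M,\Omega^n M)$ as the cohomology, with respect to $[\partial,-]$, of the maps $M_i \to G_s \otimes M_{i+n-s}$ that preserve weight and level.
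\end{obs}

\subsection{The comodule}

\begin{constr}
Let $M$ be concentrated in level $1$, with the following basis, where $m \geq 1$:
\begin{itemize}
\item $e$, of homological degree $2$ and trivial weight;
\item $x_m$, of homological degree $1$ and weight $\gamma_m^{-1}$;
\item $z_m$, of homological degree $0$ and weight $(c_m\gamma_{m+1})^{-1}$.
\end{itemize}
Define
\[ \partial e = s_1 x_1 , \qquad \partial x_m = b_m z_m - c_{m-1} z_{m-1} , \qquad \partial z_m = 0 , \]
omitting the term $c_0 z_0$. This preserves weight by \eqref{eq:gamma}. Since $\partial^2 e = s_1 b_1 z_1$ vanishes in $G \otimes M$, it makes $M$ a comodule.
\end{constr}

\begin{lem}\label{lem:vanish}
We have $\Ext^{n+2}_\Lambda(M,\Omega^n M) = 0$ for all $n \geq 1$.
\end{lem}

\begin{proof}
By Observation \ref{obs:koszul}, a cochain lowers homological degree by $2$, so it is determined by its value on $e$. Each weight space of $G$ has dimension at most one, so this value is a finite linear combination of the elements $c_m\gamma_{m+1}z_m$. As $s_{m+1}$ divides $\gamma_{m+1}$, we have
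\[ \partial(\gamma_{m+1}x_{m+1}) = -c_m\gamma_{m+1}z_m \]
in $G \otimes M$. So the cochain $e \mapsto c_m\gamma_{m+1}z_m$ is, up to sign, the coboundary of the cochain that sends $e$ to $\gamma_{m+1}x_{m+1}$ and vanishes on $M_1$ and $M_0$.
\end{proof}

\begin{lem}\label{lem:nonreal}
There is no $X \in \cC$ with $E_\star X \cong M$ as comodules.
\end{lem}

\begin{proof}
Suppose that $X$ exists, and represent it by a semifree complex $(X,d)$ of graded $R$-modules, so that $H_*(X/IX) \cong M$. Choose a homogeneous element $\widetilde{e} \in X_2$ whose reduction modulo $I$ is a cycle representing $e$. Then $d\widetilde{e} \in IX$, and this element is a finite sum. So for some $k \geq 1$ we have $d\widetilde{e} \in JX$, where $J$ is the ideal generated by the letters of index less than $k$. Put $\overline{R} = R/I^{k+2}$.

The augmentation ideal of $\overline{R}$ is nilpotent. By the homological perturbation lemma, there is an $\overline{R}$-linear chain homotopy equivalence
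\[ f : \overline{R} \otimes_R X \to (\overline{R} \otimes M, d') \]
such that $d' \equiv 0$ modulo $I$ and $f$ induces the given isomorphism $H_*(X/IX) \cong M$. The linear part of $d'$ is the connecting homomorphism of $0 \to I/I^2 \to R/I^2 \to \QQ \to 0$. Up to signs this is the component $\partial$ of the coaction, and we absorb the signs into the basis.

We now determine $d'$. The coefficient of $z_j$ in $d'x_m$ has weight $c_j\gamma_{j+1}\gamma_m^{-1}$. By comparing exponents of the $c$'s, any word representing this weight consists of one letter $c_j$ or $b_j$ together with some $s$'s. By \eqref{eq:gamma}, $\gamma_m$ then divides $\gamma_{j+1}$ or $\gamma_j$ as a monomial in the $s$'s. This forces $j = m-1$ or $j = m$, in which cases the weight is $c_{m-1}$ or $b_m$. Therefore
\[ d'x_m = b_m z_m - c_{m-1}z_{m-1} . \]
Likewise, weights force $d'e = \sum_m a_m\gamma_m x_m$ for some $a_m \in \QQ$, and $a_1 = 1$. Using \eqref{eq:gamma}, we find
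\[ 0 = d'd'e = \sum_m (a_m - a_{m+1})\, c_m\gamma_{m+1} z_m . \]
The reduced word $c_m\gamma_{m+1}$ has length $m+2$, so it is nonzero in $\overline{R}$ for $m < k$. Hence $a_k = 1$.

The part of $\overline{R} \otimes M_2$ of trivial weight is spanned by $e$, so $f(\widetilde{e}) = e$. Thus $d'e = f(d\widetilde{e})$ has all its coefficients in $J\overline{R}$, and so $\gamma_k \in J + I^{k+2}$. This ideal is spanned by elements of $S$. But the only word representing $\gamma_k$ is $s_k \cdots s_{2k-1}$, which has length $k$ and contains no letter of index less than $k$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:example}
With $\cC$ and $E$ as above, let $\cO$ be the trivial operad and $A = M$, or let $\cO = \EE_\infty$ and let $A = \QQ \oplus M$ be the trivial square-zero extension. Then $H^{n+2}(A;\Omega^n A) = 0$ for all $n \geq 1$, and $\sM_\omega(A)$ is nonempty, but $\sM_A$ is empty.
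\end{thm}

\begin{proof}
In either case, the level $1$ summand of a realization of $A$ would contradict Lemma \ref{lem:nonreal}. For the trivial operad, the obstruction groups vanish by Lemma \ref{lem:vanish}.

Now let $\cO = \EE_\infty$. The objects of $D(\cA)_{\geq 0}$ in nonnegative levels are closed under tensor products, and discarding levels $\geq 2$ is a symmetric monoidal localization of this subcategory. The map to $A$ from the free $\EE_\infty$-algebra on $M$ is an equivalence in levels $\leq 1$. Both $A$ and $K_A(\Omega^n A,n+2)$ lie in levels $0$ and $1$. So $\sH^{n+2}(A;\Omega^n A)$ is the space of maps $M \to \Sigma^{n+2}\Omega^n M$ in $D(\cA)$, which is connected by Lemma \ref{lem:vanish}.

In both cases Theorem \ref{thm:climb} shows that every $n$-stage extends to an $(n+1)$-stage. Hence $\sM_\omega(A)$ is nonempty.
\end{proof}

\begin{rem}
For the trivial operad and zero base object, the obstruction groups of \cite{MG} are the $\Ext$ groups of Lemma \ref{lem:vanish}, and the theorems of \cite[\S 8]{MG} would together produce a realization of $M$. So those theorems cannot all hold as stated, independently of any comparison between the tower there and ours. By Theorem \ref{thm:converge}, the failure of $M$ to be realizable is detected at an infinite stage of the tower constructed here.
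\end{rem}

\end{document}
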